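\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}

\begin{document}
\title{\bf\large A short construction of two-sided non-intersecting random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition two simple random walks from the origin of $\Z^d$ ($d=2,3$) to avoid each other until they reach distance $N$. Shiraishi proved that the conditioned law converges as $N\to\infty$, with error $O(e^{-\delta\sqrt{\log N}})$ for $d=2$ and $O(N^{-\delta})$ for $d=3$. We give a short proof, with error $O(N^{-\delta})$ in both dimensions, using only textbook estimates for a single random walk. It needs no strong approximation, no intersection exponent and no separation lemma. We exchange the initial parts of two independent samples at a scale where both of their weights factorize, and a differential inequality shows that such a scale is very likely to exist.
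\end{abstract}

\section{Introduction and Main Results}
\subsection{Introduction}
A cut time of a simple random walk in $\Z^d$ ($d=2,3$) is a time at which its past and its future are disjoint. Seen from such a time, the walk is a pair of independent walks $S^1,S^2$ conditioned to avoid each other. Lawler \cite{Lcut} showed that the probability of avoidance up to distance $N$ is comparable to $N^{-\xi}$, where $\xi>0$ is the intersection exponent. Avoidance for all time therefore has probability zero, and the conditioned pair has to be defined by a limit.

For Brownian motion, the limit was constructed by Lawler in the plane \cite{Lplanar} and then in space, where Lawler and Vermesi \cite{LV} later obtained a power rate of convergence. Shiraishi \cite{Sh} proved the corresponding theorem for random walks. His proof transfers the results of \cite{Lplanar,LV} to the lattice by the Skorohod embedding, and controls the error at each scale with the estimates of \cite{Lcut}.

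The method of \cite{LV} can also be run directly on the lattice. See Lawler \cite{Llerw} for loop-erased walks, and Gao, Li, Panov and Shiraishi \cite[Section 8]{GLPS} for an inward version for non-intersecting walks. It has three stages. A separation lemma shows that, from any initial configuration, the conditioned paths move apart with uniformly positive probability. Non-intersection probabilities are then estimated up to constants. Finally two conditioned processes are coupled scale by scale, with a fresh attempt after each failure.

The proof below needs none of these stages. All that we use about the size of the non-intersection probability is the gambler's ruin bound $cN^{-2}$. At each scale we cut the paths into inner, middle and outer parts, and argue as follows.
\begin{enumerate}
\item[(i)] By a union bound, at most of the scales the tips of the inner and outer parts are well apart.
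\item[(ii)] At such a scale the middle parts can be rerouted through two disjoint tubes at bounded cost. This yields a differential inequality, from which two independent samples very probably use their tubes at a common scale.
\item[(iii)] Exchanging the inner parts at the first common scale preserves the joint law. So the two samples have nearly the same law near the origin, even if they are conditioned up to different radii.
\end{enumerate}

Several of these ideas have earlier sources. Lawler, Schramm and Werner \cite[Section 4]{LSW} used a crude polynomial lower bound to find a large proportion of good scales, and so avoided the separation lemma in their up-to-constants estimates for planar Brownian motion. First and last exit decompositions and gluing along tubes are standard; see \cite{GLPS,Llerw,LV}. Decoupling at a good annulus goes back to Kesten \cite{Kiic}, and the weights $w_k$ below are a form of Nummelin's splitting \cite{Nu}. Exchanging parts of two independent samples is the device of disagreement percolation \cite{vdB}. Step (ii) is in the spirit of Kesten's pattern theorem \cite{Kpat} and of the differential inequalities of Aizenman and Grimmett \cite{AG}. Our contribution is their combination into a direct proof of Shiraishi's theorem.

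The letters $c,c',\delta$ stand for positive constants which depend only on $d$ and may change between occurrences.

\subsection{Framework and Main results}
For $z\in\Z^d$ and real $r>0$, put $\B(z,r)=\{x\in\Z^d:|x-z|<r\}$ and $\B(r)=\B(0,r)$. Paths are nearest-neighbor paths in $\Z^d$, a bar denotes a pair of paths, and $\oplus$ denotes concatenation. As in \cite{Sh}, let $\Gamma(L)$ be the set of pairs $\ov\gamma=(\gamma^1,\gamma^2)$ of paths from the origin, each stopped at its first exit from $\B(L)$, such that
\[
\gamma^1(i)\ne\gamma^2(j)\qquad\text{whenever }(i,j)\ne(0,0).
\]
Let $\pi_L$ be the operation of stopping both paths of a pair at their first exits from $\B(L)$. Let $\Gamma(\infty)$ be the set of pairs $\ov\gamma$ of unbounded paths with $\pi_L\ov\gamma\in\Gamma(L)$ for all $L$, with the $\sigma$-field generated by the maps $\pi_L$.

Let $\ov S=(S^1,S^2)$ be a pair of independent simple random walks from the origin. For $\ov\gamma\in\Gamma(L)$, set
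\[
A_N=\{\pi_N\ov S\in\Gamma(N)\},\qquad
P_N(\ov\gamma)=P\big(\pi_L\ov S=\ov\gamma\ \big|\ A_N\big).
\]
For $F\subset\Gamma(L)$, we write $P_N(F)=\sum_{\ov\gamma\in F}P_N(\ov\gamma)$.

\begin{thm}\label{main}
Let $d=2$ or $3$. The limit $P^\sharp(\ov\gamma)=\lim_{N\to\infty}P_N(\ov\gamma)$ exists for every $L\ge1$ and $\ov\gamma\in\Gamma(L)$, and $P^\sharp$ has a unique extension to a probability measure on $\Gamma(\infty)$. There are $\delta>0$ and $c<\infty$, depending only on $d$, such that
\begin{equation}\label{rate}
|P_N(\ov\gamma)-P^\sharp(\ov\gamma)|\le cN^{-\delta}
\qquad\text{for all }L,N\ge1\text{ and }\ov\gamma\in\Gamma(L).
\end{equation}
If $L\le\sqrt N$, the same bound holds for the sum of the left side over $\ov\gamma\in\Gamma(L)$.
\end{thm}

Since $N^{-\delta}\le e^{-\delta\sqrt{\log N}}$ for $N\ge3$, this contains the main theorem of \cite{Sh}.

Section 2 recalls the estimates for one walk. Section 3 compares $P_N$ with $P_M$ for $N\le M\le2N$, and Section 4 deduces the theorem.

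\section{Known Results}
\subsection{Green's Function}
Give a path $\omega$ with $\ell$ steps the weight $p(\omega)=(2d)^{-\ell}$, and put $p(\ov\omega)=p(\omega^1)p(\omega^2)$. The Green's function $G_U(x,y)$ is the total weight of the paths from $x$ to $y$ contained in $U$. As a function of $x$, it is harmonic in $U\setminus\{y\}$.

\begin{prop}[{\cite[Propositions 1.5.9, 1.6.7 and Theorem 1.7.2]{Lbook}}]\label{green}
For $0<|x|<R$,
\[
G_{\B(R)}(x,0)=
\begin{cases}
\frac2\pi\log(R/|x|)+O(|x|^{-1}), & d=2,\\[2pt]
\frac3{2\pi}\big(|x|^{-1}-R^{-1}\big)+O(|x|^{-2}), & d=3.
\end{cases}
\]
Moreover (Harnack's inequality), if $h\ge0$ is harmonic in $\B(R)$, then $h(x)\le c\,h(y)$ for all $x,y\in\B(R/2)$.
\end{prop}

We use two consequences. First, $\B(R)\subset\B(y,2R)$ for $y\in\B(R)$, so
\begin{equation}\label{Gupper}
G_{\B(R)}(x,y)\le c\,r^{2-d}\log(R/r)\qquad\text{if }|x-y|\ge r\ge1\text{ and }R\ge2r.
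\end{equation}
The second is a lower bound in a tube.

\begin{lem}\label{Glower}
For each $a\in(0,1)$ there is $\kappa>0$ such that the following holds for all large $r$. Suppose that $x,y\in\Z^d$ satisfy $|x-y|\ge ar$ and are joined by a curve in $\mathbb R^d$ of length at most $r/a$. If $U$ is the set of lattice points at distance less than $ar$ from the curve, then $G_U(x,y)\ge\kappa r^{2-d}$.
\end{lem}

\begin{proof}
Follow the curve from $x$ until its distance from $y$ first equals $ar/2$, and let $z$ be a lattice point nearest to this position. Then $G_U(z,y)\ge G_{\B(y,ar)}(z,y)\ge c(ar)^{2-d}$. The function $G_U(\cdot,y)$ is harmonic at distance less than $ar/2$ from the part of the curve just traversed. Apply Harnack's inequality along a chain of $O(a^{-2})$ balls of radius $ar/4$ leading from $z$ back to $x$.
\end{proof}

\subsection{Beurling Estimate}
The next fact is a weak Beurling estimate for $d=2$ and a consequence of transience for $d=3$. After it, the two dimensions are treated together.

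\begin{prop}\label{hit}
There are $\beta>0$ and $c<\infty$ with the following property. Let $\zeta$ be a path containing $z$ and a point outside $\B(z,R)$, and let $S$ be a simple random walk from $x\notin\B(z,R)$. Then for all $\rho>0$,
\[
P^x\big(S\text{ enters }\B(z,\rho)\text{ strictly before hitting }\zeta\big)\le c(\rho/R)^\beta .
\]
\end{prop}

\begin{proof}
If $\rho\le1$ the probability is zero, because $z\in\zeta$. Let $\rho>1$. For $d=3$, the probability of ever entering $\B(z,\rho)$ is at most $c\rho/R$ \cite[Proposition 1.5.10]{Lbook}.

For $d=2$, the invariance principle gives $q,s_0>0$ such that the following holds for $s\ge s_0$. With probability at least $q$, a walk that has just entered $\B(z,s)$ makes a closed loop around $z$ before leaving $\B(z,2s)\setminus\B(z,s/2)$. Such a loop meets $\zeta$ if $2s\le R$. Apply the strong Markov property at the entrances to $\B(z,s)$ for $s=R/2,R/4,\dots$, as long as $s\ge\max\{2\rho,s_0\}$. There are at least $\log_2(R/\rho)-c$ trials, and all of them must fail.
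\end{proof}

\section{Comparison of the conditioned measures}
\subsection{Preliminary}
This section is devoted to the following estimate.

\begin{prop}\label{goal}
There are $\delta>0$ and $c<\infty$ such that, for $1\le N\le M\le2N$ and $F\subset\Gamma(\sqrt N)$,
\[
|P_N(F)-P_M(F)|\le cN^{-\delta}.
\]
\end{prop}

We may assume throughout that $N$ is large. Define radii and disjoint shells by
\[
r_k=8^k\sqrt N,\qquad H_k=\B(4r_k)\setminus\B(r_k/2),\qquad 1\le k\le n,
\]
where $n$ is the largest integer with $4r_n\le N$. Then $2N<64r_n$, and $8^n$ is comparable to $\sqrt N$.

Let $R\ge4r_k$ and $\ov\gamma\in\Gamma(R)$. Cut $\gamma^i$ at its first exit from $\B(r_k)$ and at its last visit to $\B(2r_k)$. Call the positions at these times the \emph{tips} $x^i$ and $y^i$, so that
\begin{equation}\label{tips}
r_k\le|x^i|<r_k+1,\qquad 2r_k-1\le|y^i|<2r_k .
\end{equation}
This gives the decomposition at scale $k$,
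\[
\ov\gamma=\ov\alpha\oplus\ov\omega\oplus\ov\eta .
\]
The \emph{inner pair} $\ov\alpha$ is an element of $\Gamma(r_k)$. The \emph{outer pair} $\ov\eta$ consists of two disjoint paths which start in $\B(2r_k)$, leave it for good at their first step, and stop on leaving $\B(R)$.

Conversely, given any inner pair and any outer pair, call $\ov\omega$ a \emph{filling} if each $\omega^i$ is a path in $\B(R)$ from $x^i$ to $y^i$ and $\ov\alpha\oplus\ov\omega\oplus\ov\eta\in\Gamma(R)$. The elements of $\Gamma(R)$ correspond bijectively to such triples, and
\begin{equation}\label{product}
P_R(\ov\alpha\oplus\ov\omega\oplus\ov\eta)=p(\ov\alpha)\,p(\ov\omega)\,p(\ov\eta)/P(A_R).
\end{equation}

Let $\epsilon\in(0,1/10)$, to be fixed in Lemma \ref{most}. An inner pair is \emph{separated} if $\alpha^{3-i}$ misses $\B(x^i,\epsilon r_k)$ for $i=1,2$. An outer pair is \emph{separated} if $\eta^{3-i}$ misses $\B(y^i,\epsilon r_k)$ for $i=1,2$. The scale $k$ is \emph{good} for $\ov\gamma$ if both pairs are separated. No condition is placed on the filling.

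Finally, $A_R$ occurs if $S^1$ steps to $(1,0,\dots,0)$, its first coordinate then reaches $\lceil R\rceil$ before $0$, and $S^2$ does the same in the opposite direction. By gambler's ruin,
\begin{equation}\label{ruin}
P(A_R)\ge(2d\lceil R\rceil)^{-2}\ge(4dR)^{-2},\qquad R\ge1 .
\end{equation}

\subsection{Several Lemmas}
\begin{lem}\label{most}
There is $\epsilon\in(0,1/10)$, depending only on $d$, such that for large $N$ and $N\le R\le2N$,
\[
P_R\big(\text{more than $n/4$ of the scales $1,\dots,n$ are not good}\big)\le2^{-n}.
\]
\end{lem}

\begin{proof}
If $k$ is not good, then one of the four tips at scale $k$ is at distance less than $\epsilon r_k$ from the other walk. On the event in question, the same one of $x^1,x^2,y^1,y^2$ is responsible for at least $m=\lceil n/16\rceil$ scales. Fix this choice, say a tip of $S^1$, and let $z_k$ be its position at scale $k$.

Work under $P$ and condition on the path $\gamma^1$ of $S^1$ up to its exit from $\B(R)$. This fixes the points $z_k\in\gamma^1$ and the disjoint balls $D_k=\B(z_k,\epsilon r_k)$. For $k\ne l$, both $D_k$ and the endpoint of $\gamma^1$ are at distance at least $\max\{r_k,r_l\}/2$ from $z_l$. By Proposition \ref{hit}, a walk started in $D_k$ reaches $D_l$ without hitting $\gamma^1$ with probability at most
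\[
c\Big(\frac{\epsilon r_l}{\max\{r_k,r_l\}}\Big)^\beta
=c\,\epsilon^\beta\,\theta^{|k-l|}\,\theta^{k-l},\qquad\text{where }\theta=8^{-\beta/2}.
\]
Sum over the first $m$ distinct balls $D_{k_1},\dots,D_{k_m}$ visited by $S^2$, listed in order. By the strong Markov property, the probability that $S^2$ visits $m$ balls before hitting $\gamma^1$ at a positive time is at most
\[
\sum_{k_1,\dots,k_m}\theta^{k_1-k_m}\prod_{j=1}^{m-1}c\,\epsilon^\beta\theta^{|k_j-k_{j+1}|}
\le n\,\theta^{-n}(c'\epsilon^\beta)^{m-1}.
\]
Multiply by $4$ for the choice of the tip, and divide by $P(A_R)$, which is at least $c\,8^{-4n}$ by \eqref{ruin}. Choose $\epsilon$ so small that $8^4\theta^{-1}(c'\epsilon^\beta)^{1/16}\le1/3$. The resulting bound is $O(n3^{-n})$.
\end{proof}

From now on $\epsilon$ is fixed. The next lemma lets us join any separated inner pair to any separated outer pair.

\begin{lem}\label{tubes}
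There is $\kappa>0$ such that the following holds for large $N$. Let $r=r_k$, and let $x^1,x^2,y^1,y^2\in\Z^d$ satisfy \eqref{tips} and $|x^1-x^2|,|y^1-y^2|\ge\epsilon r$. Then there are disjoint sets $U^1,U^2$ such that $G_{U^i}(x^i,y^i)\ge\kappa r^{2-d}$ and
\begin{equation}\label{inside}
U^i\subset\big(\B(2r-1)\setminus\B(r+1)\big)\cup\B(x^i,\epsilon r)\cup\B(y^i,\epsilon r).
\end{equation}
\end{lem}

\begin{proof}
The unit vectors $u^i=x^i/|x^i|$ and $v^i=y^i/|y^i|$ satisfy $|u^1-u^2|,|v^1-v^2|\ge\epsilon/3$. Move $(u^1,u^2)$ to $(v^1,v^2)$ on the unit sphere in three stages, each along shortest arcs. First move the second point to $-u^1$, then rotate the antipodal pair to $(v^1,-v^1)$, and then move the second point to $v^2$. The two points stay at least $\epsilon/3$ apart.

Parametrize this motion with bounded speed as $(u^1(t),u^2(t))$, $1\le t\le2$, at rest outside $[5/4,7/4]$. The maps $\sigma^i(t)=tr\,u^i(t)$ are $Kr$-Lipschitz for an absolute constant $K$. Comparing norms gives $r|t-t'|\le|\sigma^1(t)-\sigma^2(t')|$, and hence
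\[
\epsilon r/3\le|\sigma^1(t)-\sigma^2(t)|\le(1+K)\,|\sigma^1(t)-\sigma^2(t')|\qquad\text{for all }t,t'.
\]
Put $a=\epsilon/(6+6K)$, and let $U^i$ be the set of lattice points at distance less than $ar$ from the part of $\sigma^i$ between $x^i$ and $y^i$. These sets are disjoint, and Lemma \ref{Glower} gives the bound on $G_{U^i}$. The curves are radial near their ends. So a point of $U^i$ outside $\B(2r-1)\setminus\B(r+1)$ is within $2ar+1<\epsilon r$ of $x^i$ or $y^i$, which proves \eqref{inside}.
\end{proof}

Fix one choice of the tubes $U^1,U^2$ for each $k$ and each such quadruple of tips. For $\ov\gamma\in\Gamma(R)$ with $R\ge4r_k$, decomposed at scale $k$, define
\[
w_k(\ov\gamma)=\prod_{i=1}^2\frac{\kappa r_k^{2-d}\,\mathbf 1\{\omega^i\subset U^i\}}{G_{U^i}(x^i,y^i)}
\quad\text{if $k$ is good},\qquad w_k(\ov\gamma)=0\quad\text{otherwise}.
\]
Then $0\le w_k\le1$, and $w_k>0$ forces the filling to lie in $H_k$. The normalization makes the sum in (a) below independent of the tips.

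\begin{lem}\label{weights}
Consider the decomposition $\ov\gamma=\ov\alpha\oplus\ov\omega\oplus\ov\eta$ at scale $k$.
\begin{enumerate}
\item[(a)] For every separated inner pair $\ov\alpha$ and every separated outer pair $\ov\eta$,
\[
\sum_{\text{fillings }\ov\omega}p(\ov\omega)\,w_k(\ov\gamma)=\kappa^2r_k^{4-2d}.
\]
\item[(b)] Let $l\ne k$, and suppose that $\ov\omega$ misses $H_l$. Then $w_l(\ov\gamma)=w_l(\ov\alpha)$ if $l<k$, and $w_l(\ov\gamma)$ is determined by $\ov\eta$ if $l>k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inner paths lie in $\B(r_k+1)$ and the outer paths lie outside $\B(2r_k-1)$. By \eqref{inside} and separation, $U^i$ misses $\alpha^{3-i}$ and $\eta^{3-i}$, as well as $U^{3-i}$. Hence every pair of paths $\omega^i\subset U^i$ from $x^i$ to $y^i$ is a filling. These pairs have total weight $G_{U^1}(x^1,y^1)G_{U^2}(x^2,y^2)$.

(b) The tips at scale $l$, and the balls of radius $\epsilon r_l$ around them, lie in $H_l$. So $w_l(\ov\gamma)$ depends only on the portions of $\gamma^1,\gamma^2$ between their first and last visits to $H_l$. Under the hypothesis, these portions belong to $\ov\alpha$ if $l<k$ and to $\ov\eta$ if $l>k$.
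\end{proof}

By (b), a filling at scale $k$ can influence $w_l$ only if $|l-k|$ is at most its \emph{span}
\[
J(\ov\omega)=\max\{|l-k|:\ 1\le l\le n,\ \omega^1\cup\omega^2\text{ meets }H_l\}.
\]

\begin{lem}\label{span}
Let $\lambda=8^{\beta/2}$ and $N\le R\le2N$. For every inner pair and outer pair at scale $k$,
\[
\sum_{\text{fillings }\ov\omega}p(\ov\omega)\,\lambda^{J(\ov\omega)}\le c\,r_k^{4-2d}.
\]
\end{lem}

\begin{proof}
Write $r=r_k$. It suffices to show that the fillings of span $j$ have total weight at most $c(j+1)^2\,8^{-\beta j}r^{4-2d}$.

Such a filling lies in $D=\B(8^{j+2}r)$. Indeed, it misses $H_{k+j+1}$ if $k+j<n$, and otherwise $R<64r_n\le8^{j+2}r$. By \eqref{Gupper},
\[
G_D(z,y^i)\le g:=c(j+1)r^{2-d}\qquad\text{whenever }|z-y^i|\ge r/2 .
\]
Taking $z=x^i$ settles the cases $j=0,1$.

Let $j\ge2$. By symmetry we may suppose that $\omega^1$ attains the span. The choices of $\omega^2$ have total weight at most $g$. Fix one of them. Then $\omega^1$ must avoid the path $\zeta=\alpha^2\oplus\omega^2\oplus\eta^2$, which joins the origin to the complement of $\B(N)$. There are two cases.
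\begin{itemize}
\item If $\omega^1$ meets $H_{k-j}$, it travels from $x^1\notin\B(r)$ into $\B(4\cdot8^{-j}r)$. Cut it when it first enters this ball.
\item If $\omega^1$ meets $H_{k+j}$, it leaves $\B(8^jr/2)$ and afterwards returns to $\B(4r)$. Cut it at the first such return.
\end{itemize}
In both cases the cut is made at a stopping time. By Proposition \ref{hit}, applied with center $0$, the possible initial pieces have total weight at most $c\,8^{-\beta j}$. The cut occurs at distance at least $r/2$ from $y^1$, so the continuations of each initial piece have total weight at most $g$. Altogether the weight is at most $c\,8^{-\beta j}g^2$.
\end{proof}

\subsection{Coupling}
Let $X\in\Gamma(N)$ and $X'\in\Gamma(M)$ be independent, with laws $P_N$ and $P_M$. Write $\mathbf E$ for their joint expectation. For $0\le s\le1$, put
\[
W_k=w_k(X)\,w_k(X'),\qquad \Pi_s=\prod_{k=1}^n(1-sW_k),\qquad \phi(s)=\mathbf E[\Pi_s].
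\]
One may think of marking each scale $k$ with probability $W_k$. Then $\phi(1)$ is the probability that no scale is marked, and the next proof exchanges the inner pairs of $X$ and $X'$ at the first mark.

\begin{lem}\label{swap}
For every $F\subset\Gamma(\sqrt N)$, we have $|P_N(F)-P_M(F)|\le\phi(1)$.
\end{lem}

\begin{proof}
Let $f(\ov\gamma)=\mathbf 1\{\pi_{\sqrt N}\ov\gamma\in F\}$, so that $P_N(F)-P_M(F)=\mathbf E[f(X)-f(X')]$. Since
\[
1=\Pi_1+\sum_{k=1}^nW_k\prod_{l<k}(1-W_l),
\]
it is enough to show that, for each $k$,
\begin{equation}\label{zero}
\mathbf E\Big[\big(f(X)-f(X')\big)\,W_k\prod_{l<k}(1-W_l)\Big]=0 .
\end{equation}
Decompose $X$ and $X'$ at scale $k$ and use \eqref{product}. Only separated inner and outer pairs, with fillings inside $H_k$, contribute. For these, Lemma \ref{weights}(b) shows that all factors in \eqref{zero} except $W_k$ are functions of the inner pairs $\ov\alpha,\ov\alpha'$.

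Sum over the two fillings by Lemma \ref{weights}(a), and then over the two separated outer pairs. This produces a factor which does not depend on $\ov\alpha,\ov\alpha'$. So the left side of \eqref{zero} is a multiple of
\[
\sum_{\ov\alpha,\ov\alpha'\text{ separated}}p(\ov\alpha)\,p(\ov\alpha')\,\big(f(\ov\alpha)-f(\ov\alpha')\big)\prod_{l<k}\big(1-w_l(\ov\alpha)w_l(\ov\alpha')\big).
\]
This sum converges absolutely, and its summand is antisymmetric in $(\ov\alpha,\ov\alpha')$. Hence it vanishes.
\end{proof}

\begin{lem}\label{decay}
There are $\delta>0$ and $c<\infty$ such that $\phi(1)\le cN^{-\delta}$.
\end{lem}

\begin{proof}
Let $E_k$ be the event that $k$ is good for both $X$ and $X'$. Let $s_0=1-\lambda^{-1/2}$ and $0\le s\le s_0$. We claim that
\begin{equation}\label{surgery}
\mathbf E[\mathbf 1_{E_k}\Pi_s]\le c\,\mathbf E\Big[W_k\prod_{l\ne k}(1-sW_l)\Big].
\end{equation}
Fix separated inner and outer pairs at scale $k$ for both samples. By \eqref{product}, it suffices to compare the two sums over the fillings $\ov\omega,\ov\omega'$, weighted by $p(\ov\omega)p(\ov\omega')$.

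For $l\ne k$, Lemma \ref{weights}(b) shows that $W_l$ takes one and the same value $W_l^*$ whenever both fillings miss $H_l$. Put $\Pi^*=\prod_{l\ne k}(1-sW_l^*)$. If $W_k>0$, both fillings lie in $H_k$. So by Lemma \ref{weights}(a), the sum for the right side of \eqref{surgery} equals
\[
\kappa^4r_k^{8-4d}\,\Pi^*.
\]
For arbitrary fillings, let $j=J(\ov\omega)+J(\ov\omega')$. Then $W_l=W_l^*$ for $|l-k|>j$. At most $2j$ factors of $\Pi^*$ have $|l-k|\le j$, and each is at least $1-s_0=\lambda^{-1/2}$. Hence
\[
\Pi_s\le\prod_{|l-k|>j}(1-sW_l^*)\le\lambda^{J(\ov\omega)}\lambda^{J(\ov\omega')}\,\Pi^* .
\]
By Lemma \ref{span}, the sum for the left side of \eqref{surgery} is at most $c\,r_k^{8-4d}\,\Pi^*$. This proves the claim.

Now sum \eqref{surgery} over $k$. The expectations on the right add up to $-\phi'(s)$. On the left, Lemma \ref{most} gives $\sum_k\mathbf 1_{E_k}\ge n/2$ outside an event of probability at most $2^{1-n}$. As $0\le\Pi_s\le1$, we obtain
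\[
-\phi'(s)\ge c'n\,\big(\phi(s)-2^{1-n}\big),\qquad 0\le s\le s_0 .
\]
Thus $e^{c'ns}(\phi(s)-2^{1-n})$ is non-increasing on $[0,s_0]$. Since $\phi(0)=1$ and $\phi$ is non-increasing,
\[
\phi(1)\le\phi(s_0)\le e^{-c's_0n}+2^{1-n}.
\]
The lemma follows because $8^n\ge c\sqrt N$.
\end{proof}

Lemmas \ref{swap} and \ref{decay} together prove Proposition \ref{goal}.

\section{Proof of Main Theorem}
\subsection{Cauchy sequence}
\begin{proof}[Proof of Theorem \ref{main}]
Let $L\le\sqrt N$, $F\subset\Gamma(L)$ and $M\ge N$. Apply Proposition \ref{goal} to consecutive terms of $N,2N,\dots,2^jN,M$, where $2^jN\le M<2^{j+1}N$. This is allowed because $\pi_L\ov S$ is determined by $\pi_{\sqrt{N'}}\ov S$ for every $N'\ge N$. We get
\[
|P_N(F)-P_M(F)|\le c\sum_{i\ge0}(2^iN)^{-\delta}\le c'N^{-\delta}.
\]
So the probability measures $P_N$ on the countable set $\Gamma(L)$ are Cauchy in total variation. They converge to a probability measure $P^\sharp$ on $\Gamma(L)$, and
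\begin{equation}\label{tv}
\sum_{\ov\gamma\in\Gamma(L)}|P_N(\ov\gamma)-P^\sharp(\ov\gamma)|\le cN^{-\delta}\qquad\text{for }L\le\sqrt N .
\end{equation}
Convergence in total variation preserves consistency under the maps $\pi_L$. Kolmogorov's theorem therefore gives a unique extension of $P^\sharp$ to $\Gamma(\infty)$.

It remains to prove \eqref{rate} for $L>\sqrt N$, where both terms are small. Let $\ov\alpha=\pi_{\sqrt N}\ov\gamma$. Each path of $\ov\alpha$ has at least $\sqrt N$ steps, so \eqref{ruin} and \eqref{tv} give
\[
P_N(\ov\gamma)\le P_N(\ov\alpha)\le(4dN)^2(2d)^{-2\sqrt N},\qquad
P^\sharp(\ov\gamma)\le P^\sharp(\ov\alpha)\le P_N(\ov\alpha)+cN^{-\delta}.
\]
Both bounds are $O(N^{-\delta})$, uniformly in $L$ and $\ov\gamma$.
\end{proof}

\begin{rem}
The abstract of \cite{Sh} uses a slightly different conditioning, which lets $S^1$ return to the origin: it requires $\gamma^1(i)\ne\gamma^2(j)$ only for $j\ge1$. The proof also works with this definition of $\Gamma(L)$. In Lemma \ref{most}, when the fixed path is that of $S^2$, omit its time $0$. Lemma \ref{span} is unchanged, since the pieces to which Proposition \ref{hit} is applied there do not visit the origin.
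\end{rem}

\begin{rem}
Besides the main theorem, \cite{Sh} obtains the corollary that $N^\xi P(A_N)$ converges. Our argument never determines the size of $P(A_N)$, and we do not reprove that corollary.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991), 817--835.
\bibitem{vdB} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Comm. Math. Phys.} 152 (1993), 161--166.
\bibitem{GLPS} Y. Gao, X. Li, P. Panov and D. Shiraishi, Scaling limit of the occupation measure of random walk cut points, arXiv:2310.09592.
\bibitem{Kpat} H. Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.
\bibitem{Kiic} H. Kesten, The incipient infinite cluster in two-dimensional percolation, \emph{Probab. Theory Related Fields} 73 (1986), 369--394.
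\bibitem{Lbook} G. F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, Boston, 1991.
\bibitem{Lplanar} G. F. Lawler, Nonintersecting planar Brownian motions, \emph{Math. Phys. Electron. J.} 1 (1995), Paper 4.
\bibitem{Lcut} G. F. Lawler, Cut times for simple random walk, \emph{Electron. J. Probab.} 1 (1996), no. 13.
\bibitem{Llerw} G. F. Lawler, The infinite two-sided loop-erased random walk, arXiv:1802.06667.
\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Sharp estimates for Brownian non-intersection probabilities, arXiv:math/0101247.
\bibitem{LV} G. F. Lawler and B. Vermesi, Fast convergence to an invariant measure for non-intersecting 3-dimensional Brownian paths, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 717--738.
\bibitem{Nu} E. Nummelin, A splitting technique for Harris recurrent Markov chains, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 309--318.
\bibitem{Sh} D. Shiraishi, Two-sided random walks conditioned to have no intersections, \emph{Electron. J. Probab.} 17 (2012), no. 18, 1--24; arXiv:1106.5295.
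\end{thebibliography}

\end{document}
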